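# The $N$-Body 3PN Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the conservative Hamiltonian of $N$ nonspinning point particles at third post-Newtonian (3PN) order. The general $N$-body Hamiltonian was recently completed at 2PN order, whereas at 3PN order only the two-body terms and the three-body terms of order $G^2$ had been evaluated. We treat all terms in dimensional regularization and show that their sum is finite for every $N$. With one exception, they are elementary functions or finitely many derivatives of such functions. This includes the five-body static potential. The exception, of order $G^3p^2$, is reduced to integrals of elementary functions over a square. The result can be added directly to the known 2PN Hamiltonian in the Arnowitt-Deser-Misner (ADM) gauge. We give the full derivation and compare analytically with the known two-body limit.

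## I. Introduction

The post-Newtonian (PN) approximation expands the dynamics of slowly moving, well-separated bodies in powers of $\epsilon\sim v^2/c^2\sim GM/(rc^2)$. Since Einstein's equations are nonlinear, each new order couples one more body, and at 3PN order up to five bodies interact. Such couplings are absent from a sum of two-body corrections, and already at 1PN order they can affect the secular evolution of multiple systems [1].

The 1PN $N$-body equations of motion are due to Einstein, Infeld, and Hoffmann [2]. At 2PN order, the work of Ohta et al. [3], Damour and Schäfer [4], Schäfer [5], and Chu [6] left a four-body integral unevaluated. Heinze, Schäfer, and Brügmann first computed it numerically [7] and then found its closed form [8]. Huang, Yang, and Ni used that result to complete the 2PN metric and equations of motion in harmonic coordinates [9]. Reference [8] names the $N$-body 3PN Hamiltonian as the next open problem.

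At 3PN order, Jaranowski and Schäfer [10] and Damour, Jaranowski, and Schäfer [11–13] expressed the ADM Hamiltonian through divergent spatial integrals, which they regularized and evaluated for two bodies. The formal integrand of Ref. [13] holds for any $N$ and is the closest precursor of our Eq. (21). Beyond two bodies, Loebbert, Plefka, Shi, and Wang [14] computed the $G^2v^4$ three-body terms, and Jones and Solon [15] studied the $G^2$ Hamiltonian to all orders in velocity. To our knowledge, the many-body terms of orders $G^3p^2$ and $G^4$ have not been evaluated.

In this paper, we supply these terms as part of the complete 3PN Hamiltonian. We work in a form of Dirac's gauge [16]. There the static potential follows from the 2PN potential by differentiation with respect to the masses, in line with the factorization of static odd-order diagrams found by Foffa et al. [17] (see also [18]). Only two integrals have poles, and these cancel. For the four-point terms, we extend the two-parameter representation of Ref. [8] to higher propagator powers and to repeated particle labels.

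Section II states and derives the Hamiltonian, Sec. III contains the analytic checks, and Sec. IV concludes. We set $G=c=1$.

## II. The 3PN $N$-body post-Newtonian Hamiltonian

We write
$$
H=H_{\rm N}+H_{\rm 1PN}+H_{\rm 2PN}+H_{\rm 3PN},\qquad H_{\rm 3PN}=H_{\rm I}+H_{\rm II}+H_{\rm III}+Q. \tag{1}
$$
The first three terms of $H$ are Eqs. (2), (3), and (23) of Ref. [8]. They contain the static potential $U^{\rm TT}=-\frac1{4\pi}\int d^3x\,(\partial_kf^{\rm TT}_{ij})^2$. Here $f_{ij}=\Delta^{-1}(\partial_iU\partial_jU)$, $U$ is the Newtonian potential, and TT denotes the transverse-traceless part. Equations (7)–(9) and (22) of Ref. [8] give $U^{\rm TT}$ as a quartic polynomial in the masses, with elementary functions of the distances as coefficients.

Let $r_{ab}=|\mathbf x_a-\mathbf x_b|$, $\mathbf n_{ab}=(\mathbf x_a-\mathbf x_b)/r_{ab}$, $\mathbf v_a=\mathbf p_a/m_a$, and
$$
U_a=\sum_{b\ne a}\frac{m_b}{r_{ab}},\quad V_a=\sum_{b\ne a}\frac{m_bv_b^2}{r_{ab}},\quad W_a=\sum_{b\ne a}\frac{m_bU_b}{r_{ab}},\quad \mathbf F_a=-\sum_{b\ne a}\frac{m_am_b}{r_{ab}^2}\mathbf n_{ab}. \tag{2}
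$$
With $\nabla_a=\partial/\partial\mathbf x_a$, $\Delta_a=\nabla_a^2$, and $\Delta_{ab}=(\nabla_a+\nabla_b)^2$, define the commuting operators
$$
\begin{aligned}
\mathcal K_a^{ij}&=m_av_a^iv_a^j,\qquad \dot{\mathcal K}_a^{ij}=\mathcal K_a^{ij}\,\mathbf v_a\!\cdot\!\nabla_a+2v_a^{(i}F_a^{j)},\\
\mathcal A_{ab}^{ij}&=m_am_b\nabla_a^i\nabla_b^j,\qquad \mathcal B_a^i=-4p_a^i+(\mathbf p_a\!\cdot\!\nabla_a)\nabla_a^i\Delta_a^{-1},\\
\mathcal S_a^{ij}&=8p_a^{(i}\nabla_a^{j)}-2(\mathbf p_a\!\cdot\!\nabla_a)\big(\delta^{ij}+\nabla_a^i\nabla_a^j\Delta_a^{-1}\big),\\
\mathcal C_{ab}^{ij}&=m_b\mathcal S_a^{ij}+(\mathbf v_a\!\cdot\!\nabla_a+\mathbf v_b\!\cdot\!\nabla_b)\mathcal A_{ab}^{ij}\Delta_{ab}^{-1},\\
\mathcal T_{ab}^{ij}&=-\mathcal S_a^{ij}(\nabla_a^k+\nabla_b^k)\mathcal B_b^k-4\mathcal S_a^{ik}\big(\nabla_b^kp_b^j-\nabla_b^jp_b^k\big).
\end{aligned}\tag{3}
$$
A colon denotes full contraction. The TT contraction is
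$$
(\mathcal M|\mathcal N)=\tfrac12\big(\perp_{ik}\perp_{jl}+\perp_{il}\perp_{jk}-\perp_{ij}\perp_{kl}\big)\mathcal M^{ij}\mathcal N^{kl},\qquad \perp_{ij}=\delta_{ij}-\nabla^i\nabla^j\Delta^{-1}. \tag{4}
$$
The operators act only on the functions $1/r_{ab}$, $Y_{abc}$, and $X_{ab;cd}$ below, never on the quantities (2). In Eq. (4), $\nabla$ means $\nabla_a$, $\nabla_c$, and $\nabla_a+\nabla_b$, respectively, for these three functions.

Our main result is
$$
\begin{aligned}
H_{\rm I}=\sum_am_a\Big\{&-\tfrac5{128}v_a^8-\tfrac7{16}v_a^6U_a+\tfrac1{16}v_a^4(7V_a-6W_a-27U_a^2)\\
&+\tfrac58v_a^2U_a(6V_a-5W_a-5U_a^2)+\tfrac18(V_a-W_a)(3V_a-2W_a)\\
&-\tfrac18U_a^2(5V_a-4W_a)+\tfrac18U_a^4+\big(\tfrac32v_a^2-U_a\big)\frac{\partial U^{\rm TT}}{\partial m_a}\Big\},
\end{aligned}\tag{5}
$$
$$
\begin{aligned}
H_{\rm II}={}&\sum_a\sum_{b\ne a}\Big\{(v_a^2+6U_a)(\mathcal K_a|\mathcal K_b)+(\dot{\mathcal K}_a|\dot{\mathcal K}_b)\Delta_a^{-1}\Big\}\frac1{r_{ab}}\\
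&+\frac7{32}\sum_a\sum_{b\ne a}\frac{m_a^3m_b}{r_{ab}^3}\Big\{21(\mathbf n_{ab}\!\cdot\!\mathbf v_a)^2-32v_a^2+44\,\mathbf v_a\!\cdot\!\mathbf v_b+12(\mathbf n_{ab}\!\cdot\!\mathbf v_a)(\mathbf n_{ab}\!\cdot\!\mathbf v_b)\Big\},
\end{aligned}\tag{6}
$$
$$
\begin{aligned}
H_{\rm III}={\sum_{a,b,c}}'\Big\{&(v_c^2+6U_c-6v_b^2+4U_b)(\mathcal K_c|\mathcal A_{ab})+\tfrac12(\mathcal K_c|\mathcal T_{ab})\\
&+2(\dot{\mathcal K}_c|\mathcal C_{ab})-\tfrac1{32}m_c(6v_c^2-5U_c)\,\mathcal S_a\!:\!\mathcal S_b\Big\}Y_{abc},
\end{aligned}\tag{7}
$$
$$
\begin{aligned}
Q={}&\sum_{a}\sum_{b\ne a}\sum_c\sum_{d\ne c}\Big\{\tfrac{35}{64}\omega_{abcd}\,m_bm_d\,\mathcal S_a\!:\!\mathcal S_c-\tfrac12(\mathcal A_{ab}|\mathcal T_{cd})\Delta_{ab}^{-1}-(\mathcal C_{ab}|\mathcal C_{cd})\Big\}X_{ab;cd}\\
&+\frac{105}{32}\sum_a\sum_{b\ne a}\sum_{c\ne a,b}m_c(\mathcal A_{ab}|\mathcal K_c)X_{ab;cc}.
\end{aligned}\tag{8}
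$$
The prime excludes only $a=b=c$. The weight is $\omega_{abcd}=2$ if $a=d$ or $b=c$, and $\omega_{abcd}=1$ otherwise.

Every inverse Laplacian is explicit. First, $\Delta_a^{-l}r_{ab}^{-1}=r_{ab}^{2l-1}/(2l)!$. For $Y$ and $X$ we need the Bessel polynomials $P_j(z)=\sum_{i=0}^j\frac{(j+i)!\,z^{j-i}}{2^i\,i!\,(j-i)!}$ and, for a polynomial $f=\sum_if_it^i$ of degree at most $2L$, the Hadamard finite part
$$
J_L[f;z]={\rm Pf}\!\int_0^\infty\!\frac{f(t)e^{-zt}}{t^{2L+1}}dt=\sum_{j=0}^{2L}f_{2L-j}\frac{(-z)^j}{j!}\Big(\sum_{i=1}^j\frac1i-\ln\frac z\ell\Big). \tag{9}
$$
The length $\ell$ drops out of $H$. On $Y$ we have $\Delta_{ab}^{-1}=\Delta_c^{-1}$, and with $L=l_a+l_b+l_c$,
$$
\begin{aligned}
\Delta_a^{-l_a}\Delta_b^{-l_b}\Delta_c^{-l_c}Y_{abc}={}&\frac{(-1)^LL!}{(2L+1)!\,l_a!\,l_b!\,l_c!}\\
&\times J_L\big[P_{l_a+l_b}(r_{ab}t)P_{l_a+l_c}(r_{ac}t)P_{l_b+l_c}(r_{bc}t);\;r_{ab}+r_{ac}+r_{bc}\big].
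\end{aligned}\tag{10}
$$
On $X$ we have $\Delta_{cd}^{-1}=\Delta_{ab}^{-1}$, and only $l_a,\dots,l_d\in\{0,1\}$ occur. With $L=l+l_a+l_b+l_c+l_d$,
$$
\begin{aligned}
&\Delta_{ab}^{-l}\Delta_a^{-l_a}\Delta_b^{-l_b}\Delta_c^{-l_c}\Delta_d^{-l_d}X_{ab;cd}\\
&\quad=\frac{(-1)^L}{2\pi}\int_0^\pi\! d\theta\int_0^\pi\! d\theta'\,
\frac{{\rm Im}\,J_L\big[P_{l_a+l_b}(\mu t)P_{l_c+l_d}(\mu't);\;\mu+\mu'-i\rho\big]}{\rho\,(2\tau)^{l_a}(2-2\tau)^{l_b}(2\tau')^{l_c}(2-2\tau')^{l_d}},
\end{aligned}\tag{11}
$$
where
$$
\tau=\tfrac12(1+\cos\theta),\quad \mu=\tfrac12r_{ab}\sin\theta,\quad \mathbf x_\tau=\tau\mathbf x_a+(1-\tau)\mathbf x_b,\quad \rho=|\mathbf x_\tau-\mathbf x'_{\tau'}|, \tag{12}
$$
and the primed quantities are formed in the same way from $\theta'$, $c$, and $d$.

The gradients act on the right-hand sides of Eqs. (10) and (11), under the integral sign. All points are treated as independent until the differentiation is done. Repeated labels are handled by two rules.

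1. If two labels of $Y$ coincide, say $a=b$, replace Eq. (10) by its even part in $r_{ab}$. This is analytic at $\mathbf x_a=\mathbf x_b$.
2. If the two pairs of $X$ share a label, the integrand is singular at one corner of the square for each shared label. Remove a quarter disc of radius $\delta$ there, drop the negative powers of $\delta$, and let $\delta\to0$.

For four distinct labels the integrand is bounded.

The terms $H_{\rm I}$, $H_{\rm II}$, and $H_{\rm III}$ are thus elementary, and $Q$ is of order $G^3p^2$. The entire static potential, which contains all five-body interactions, is
$$
H_{\rm 3PN}\big|_{\mathbf p=0}=\sum_am_a\Big(\tfrac18U_a^4+\tfrac12U_a^2W_a+\tfrac14W_a^2-U_a\frac{\partial U^{\rm TT}}{\partial m_a}\Big). \tag{13}
$$
The Hamiltonian in the ADM gauge is canonically equivalent to Eq. (1):
$$
H^{\rm ADM}_{\rm 3PN}=H_{\rm 3PN}-\{\mathcal G,H_{\rm N}\}, \tag{14}
$$
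$$
\mathcal G={\sum_{a,b,c}}'m_b(\mathcal K_c|\mathcal S_a)Y_{abc}-\sum_a\sum_{b\ne a}\sum_c\sum_{d\ne c}m_b(\mathcal S_a|\mathcal A_{cd})\Delta_{ab}^{-1}X_{ab;cd}. \tag{15}
$$

We now derive these formulas. As in Ref. [13], point masses are defined by analytic continuation in the space dimension $D$. Scaleless integrals then vanish, integration by parts is allowed, and a product of fields at a particle is the product of their regularized values.

### A. The reduced action

Let $\nu=D-2$, $\kappa=2(D-1)/(D-2)$, and $\langle\cdots\rangle=\frac1{4\pi}\int d^Dx\,(\cdots)$. We choose the gauge
$$
g_{ij}=\psi^{4/\nu}\hat g_{ij},\qquad \hat g_{ij}=\delta_{ij}+h_{ij},\qquad h_{ij}=h_{ij}^{\rm TT},\qquad g_{ij}\pi^{ij}=0. \tag{16}
$$
Write the lapse as $\chi/\psi$, with $\psi=1+u/2$ and $\chi=1-w/2$, and keep the lapse and the shift $N^i$ as multipliers in the ADM action. The curvature term is $\sqrt g\,R=\sqrt{\hat g}\,(\psi^2\hat R-2\kappa\psi\hat\Delta\psi)$, and the traceless momentum $\pi^{ij}$ can be eliminated algebraically. The Lagrangian becomes $\sum_a\mathbf p_a\cdot\dot{\mathbf x}_a-\mathcal R$, with
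$$
\begin{aligned}
\mathcal R={}&\sum_a\Big[\frac\chi\psi\big(m_a^2+\psi^{-4/\nu}\hat g^{ij}p_{ai}p_{aj}\big)^{1/2}-N^ip_{ai}\Big]_{\mathbf x=\mathbf x_a}\\
&+\Big\langle\sqrt{\hat g}\Big[\frac\kappa8\hat g^{ij}\partial_iu\,\partial_jw-\frac14\chi\psi\hat R-\frac\Omega{16}\big|(\mathcal L_N\hat g-\dot h)^{\rm TF}\big|^2\Big]\Big\rangle .
\end{aligned}\tag{17}
$$
Here $\Omega=\psi^{2\kappa-1}/\chi$, $\mathcal L_N$ is the Lie derivative, and the norm and trace-free part refer to $\hat g$.

We count $m_a\sim\epsilon$, $p_a\sim\epsilon^{3/2}$, and $\partial_t\sim\epsilon^{1/2}$, so that 3PN terms are of order $\epsilon^5$. Since the action is stationary, errors in the fields enter quadratically [4]. It therefore suffices to insert $u=U+u_2$, $w=U+w_2$, and $h$ through order $\epsilon^2$, and $N^i=\beta^i+\beta_2^i$ through order $\epsilon^{5/2}$.

Put $(\mathbb L\beta)_{ij}=2\partial_{(i}\beta_{j)}-\frac2D\delta_{ij}\partial_k\beta_k$ and $S=\mathbb L\beta$. The leading field equations are
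$$
\begin{gathered}
\Delta U=-\frac{16\pi}\kappa\sum_am_a\delta_a,\qquad \partial_jS_{ij}=16\pi\sum_ap_{ai}\delta_a,\\
\Delta h_{ij}=-\Big[\kappa\,\partial_iU\partial_jU+16\pi\sum_a\mathcal K_a^{ij}\delta_a\Big]^{\rm TT}.
\end{gathered}\tag{18}
$$
At the next order, in $D=3$, varying $w$ gives $u_2=\frac12\sum_am_a(v_a^2-U_a)/r_a$, and varying $u$ gives $w_2=\frac12\sum_am_a(5v_a^2-3U_a)/r_a$. Here $r_a=|\mathbf x-\mathbf x_a|$.

We now collect the terms of order $\epsilon^5$. Because $\chi\psi=1+O(\epsilon^2)$ and $\hat R=O(h^2)$, the curvature term equals $\frac1{16}\langle(\partial_kh_{ij})^2\rangle+O(\epsilon^6)$ and contributes nothing at this order. Next,
$$
\Omega=1+\kappa U+\tfrac12[(2\kappa-1)u_2+w_2]+\tfrac14(2\kappa^2-\kappa+1)U^2+O(\epsilon^3). \tag{19}
$$
The part of the squared norm in Eq. (17) that is linear in the undotted $h$ and quadratic in $\beta$ is $2S_{ij}[\beta_k\partial_kh_{ij}+h_{ik}(\partial_j\beta_k-\partial_k\beta_j)]$. It contributes $\frac18\langle h\!:\!T\rangle$, where
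$$
T_{ij}=\partial_k(\beta_kS_{ij})-S_{ik}(\partial_k\beta_j-\partial_j\beta_k). \tag{20}
$$
The terms containing $\beta_2$ or $\dot h$ are
$$
-\tfrac1{16}\big\langle(\mathbb L\beta_2)^2+\dot h^2+2\kappa US\!:\!(\mathbb L\beta_2-\dot h)\big\rangle .
$$
This is stationary at $\mathbb L\beta_2=-\kappa[US-(US)^{\rm TT}]$, where it equals $-\frac1{16}\langle\Pi^2-\kappa^2U^2S^2\rangle$ with $\Pi=\dot h-\kappa(US)^{\rm TT}$. Altogether,
$$
\begin{aligned}
H_{\rm 3PN}={}&\sum_aE_a-\frac\kappa8\big\langle h_{ij}\partial_iU\partial_j(u_2+w_2)\big\rangle-\frac1{32}\big\langle[(2\kappa-1)u_2+w_2]S^2\big\rangle\\
&+\Big[\frac{(2\kappa-1)(\kappa+1)}{64}\langle U^2S^2\rangle+\frac18\langle h\!:\!T\rangle\Big]-\frac1{16}\langle\Pi^2\rangle,
\end{aligned}\tag{21}
$$
where $E_a$ is the order-$\epsilon^5$ part of the square-root term in Eq. (17). In $\dot h$ we substitute $\dot{\mathbf x}_a=\mathbf v_a$ and $\dot{\mathbf p}_a=\mathbf F_a$. This is the usual order reduction and amounts to a 3PN shift of the phase-space variables [11].

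In the ADM gauge, $\hat g_{ij}-\delta_{ij}$ equals $\psi^{-4}$ times a TT field, and $\pi^{ii}=0$. For $D=3$, this changes $\hat g_{ij}$ by $-2Uh_{ij}$ plus a TT term, both of order $\epsilon^3$, and it changes $\pi^{ij}$ at order $\epsilon^{7/2}$. The action changes first at order $\epsilon^5$, so the two Hamiltonians agree through 2PN order.

At order $\epsilon^5$ the change is the first variation of the ADM Lagrangian. The leading fields satisfy all of Einstein's equations once the Newtonian equations of motion hold. Hence only $\frac14\frac d{dt}\langle\pi^{ij}\delta g_{ij}\rangle$ survives. With $\pi^{ij}=-S_{ij}/2$, this gives Eq. (14) with $\mathcal G=\frac14\langle US\!:\!h\rangle$.

### B. Expansion in the particle labels

Let $\phi_a\propto r_a^{-\nu}$ solve $\Delta\phi_a=-4\pi\delta_a$. In $D=3$, the fields are
$$
\begin{gathered}
U=\sum m_a\phi_a,\quad \beta=\sum\mathcal B_a\phi_a,\quad S=\sum\mathcal S_a\phi_a,\quad T=\sum\mathcal T_{ab}\phi_a\phi_b,\\
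h=4\Big[\sum\mathcal K_a\phi_a-\Delta^{-1}\sum\mathcal A_{ab}\phi_a\phi_b\Big]^{\rm TT},\quad
\Pi=4\Big[\sum\dot{\mathcal K}_a\phi_a-\sum\mathcal C_{ab}\phi_a\phi_b\Big]^{\rm TT}.
\end{gathered}\tag{22}
$$
The functions in Eqs. (7) and (8) are $Y_{abc}=\langle\phi_a\phi_b\phi_c\rangle$ and $X_{ab;cd}=\langle\phi_a\phi_b\phi_c\phi_d\rangle$, with $\Delta_a^{-1}$ acting on $\phi_a$ and $\Delta_{ab}^{-1}$ on $\phi_a\phi_b$. We use throughout that $\langle\phi_cM\rangle=-\Delta^{-1}M(\mathbf x_c)$ for any $M$. Three-dimensional coefficients suffice in every term without a pole, and Secs. II C–E determine which terms have poles.

With $\hat v^2=v_a^2-h_{ij}v_a^iv_a^j$, the square-root term is
$$
m_a\chi\big[\psi^{-1}+\tfrac12\psi^{-5}\hat v^2-\tfrac18\psi^{-9}\hat v^4+\tfrac1{16}\psi^{-13}\hat v^6-\tfrac5{128}\hat v^8+\cdots\big].
$$
At $\mathbf x_a$ we have $u_2=\frac12(V_a-W_a)$ and $w_2=\frac12(5V_a-3W_a)$. Expanding shows that $E_a$ is the polynomial part of Eq. (5) plus $\frac14(v_a^2+6U_a)\mathcal K_a\!:\!h(\mathbf x_a)$. The latter gives the terms proportional to $v^2+6U$ in Eqs. (6) and (7).

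The field $u_2+w_2$ is the Newtonian potential of the masses $\delta m_a=m_a(3v_a^2-2U_a)$. The static part of $h$ is $-4f^{\rm TT}$, so $U^{\rm TT}=\langle f^{\rm TT}_{ij}\partial_iU\partial_jU\rangle$ and
$$
\sum_a\delta m_a\frac{\partial U^{\rm TT}}{\partial m_a}=4\big\langle f^{\rm TT}_{ij}\partial_iU\partial_j(u_2+w_2)\big\rangle .
$$
The static part of $h$ in the second term of Eq. (21) therefore gives the last term of Eq. (5).

Inserting Eq. (22) into the rest of Eq. (21) gives the remaining two-point and three-point terms of Eqs. (6) and (7). It also gives the summand in the first line of Eq. (8), without $\omega_{abcd}$ and with unrestricted labels. The same substitution in $\mathcal G$ gives Eq. (15).

It remains to treat the four-point terms with $a=b$ or $c=d$. A one-center tensor field built from $\mathbf x-\mathbf x_a$ and linear in at most one other vector has no TT part, since every term of its Fourier transform contains $k_i$, $k_j$, or $\delta_{ij}$. Thus $\mathcal A_{aa}$, $\mathcal C_{aa}$, and the terms $a=b$ of $\mathcal G$ drop out in every dimension.

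In $\langle U^2S^2\rangle$, a term with $a=b$ or $c=d$ in which no label occurs three times becomes a term with $a\ne b$ and $c\ne d$ under the exchange $b\leftrightarrow d$. This produces the weight $\omega_{abcd}$. We are left with the one-body part of $T$ and the terms of $\langle U^2S^2\rangle$ proportional to $m_a^3m_b$.

### C. One-center terms and the cancellation of the pole

A superscript $(a)$ denotes the field of body $a$. Write $r=r_a$, $\mathbf n=(\mathbf x-\mathbf x_a)/r$, $\mathbf p=\mathbf p_a$, $y=\mathbf n\cdot\mathbf p$, and $q=y^2-p^2/D$. In $D$ dimensions,
$$
\begin{gathered}
\beta^{(a)}_i=-\frac2\kappa\big[(2\kappa-1)p_i+\nu yn_i\big]\phi_a,\qquad
S^{(a)}_{ij}=\frac{4D}\kappa\big[2p_{(i}n_{j)}-y(\delta_{ij}-\nu n_in_j)\big]\frac{\phi_a}r,\\
(S^{(a)})^2=\frac{16D^2}{\kappa^2}\big[2p^2+\nu(D+1)y^2\big]\frac{\phi_a^2}{r^2}.
\end{gathered}\tag{23}
$$
Under the TT projection, gradients and traces vanish, so $n_ir^{1-s}M_j$ may be replaced by $r^{2-s}\partial_iM_j/(s-2)$. The two terms of Eq. (20) then reduce to $\kappa^{-2}$ and $-1$ times $8\nu^2\kappa^{-1}(2\kappa-1)p_ip_j\phi_a^2/r^2$. Since $\Delta\phi_a^2=2\nu^2\phi_a^2/r^2$,
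$$
\Delta^{-1}\big[T^{(a)}_{ij}\big]^{\rm TT}=-\frac{4(2\kappa-1)(\kappa^2-1)}{\kappa^3}\big[p_ip_j\phi_a^2\big]^{\rm TT}. \tag{24}
$$
The prefactor is $-105/16$ in $D=3$. When the label of this term differs from both labels of $h$, it gives the second line of Eq. (8).

When a label is shared, we use $\Delta^{-1}r^\alpha=r^{\alpha+2}/[(\alpha+2)(\alpha+D)]$ in the $D$-dimensional TT projector and find
$$
n_in_j\big[p_ip_jr^\alpha\big]^{\rm TT}=\frac{\nu D(D+1)\,q\,r^\alpha}{(D-1)(\alpha+D)(\alpha+D+2)}. \tag{25}
$$
After an integration by parts, the contribution of $\frac18\langle h\!:\!T\rangle$ is $\frac\kappa4\langle U^{(b)}\partial_i\partial_jU^{(a)}\Delta^{-1}[T_{ij}^{(a)}]^{\rm TT}\rangle$. We add the term $2U^{(a)}U^{(b)}(S^{(a)})^2$ of $U^2S^2$, with its coefficient from Eq. (21). The sum is $\langle U^{(a)}U^{(b)}\phi_a^2r^{-2}(c_0p^2+c_2q)\rangle$, where $c_0=525/16$ in $D=3$ and
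$$
\begin{aligned}
c_2&=\frac{(2\kappa-1)(\kappa+1)\nu D^2(D+1)}{2\kappa^2}\Big[1-\frac{2D}{(D-1)(4-D)(6-D)}\Big]\\
&=-\frac{735}{16}(D-3)+O\big((D-3)^2\big).
\end{aligned}\tag{26}
$$
The two Poisson integrals are
$$
\langle\phi_br^{-3\nu-2}\rangle=-\frac{r_{ab}^{-3\nu}}{6\nu^2},\qquad
\langle\phi_br^{-3\nu-2}q\rangle=-\frac{q(\mathbf x_b)\,r_{ab}^{-3\nu}}{2(D-3)(3D-4)}. \tag{27}
$$
The zero of $c_2$ cancels the pole, leaving $m_am_b(147q-175p^2)/(32r_{ab}^3)$.

The last term is $\frac{35}{32}\langle(U^{(a)})^2S^{(a)}\!:\!S^{(b)}\rangle$. Here $(U^{(a)})^2S^{(a)}=\mathbb L\xi$, where $\xi$ is regular in $D$ and equals $-m_a^2(11\mathbf p+3y\mathbf n)/(10r^3)$ at $D=3$. By Eq. (18), $\langle\mathbb L\xi\!:\!S^{(b)}\rangle=-8\,\mathbf p_b\cdot\xi(\mathbf x_b)$. These two results form the second line of Eq. (6).

### D. The three-point integrals

We use the triple-$K$ formula of Bzowski, McFadden, and Skenderis [19], which was applied to the three-body problem in Ref. [15]:
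$$
\int\!\frac{d^Dx}{r_a^{2\sigma_a}r_b^{2\sigma_b}r_c^{2\sigma_c}}=\frac{2^{4-D/2}\pi^{D/2}}{\Gamma(D-\sigma_a-\sigma_b-\sigma_c)\Gamma(\sigma_a)\Gamma(\sigma_b)\Gamma(\sigma_c)}\int_0^\infty\!dt\,t^{D/2-1}\prod_{\rm cyclic}r_{bc}^{\gamma_a}K_{\gamma_a}(r_{bc}t), \tag{28}
$$
with $\gamma_a=D/2-\sigma_b-\sigma_c$. In our case $\sigma_a=\nu/2-l_a$, so $\gamma_a=l_b+l_c+\frac12$ at $D=3$. The identity $z^{j+1/2}K_{j+1/2}(z)=\sqrt{\pi/2}\,P_j(z)e^{-z}$ then gives Eq. (10), apart from a pole arising at $t=0$.

The odd part of $P_j(z)e^{-z}$ starts at $z^{2j+1}$. One odd factor gives an odd power of $t$, and two give a power above $2L$. Only the even parts therefore contribute to the pole. The pole and the $\ell$-dependence are consequently polynomials of degree $2L$ in the positions. Every term of Eqs. (7) and (15) applies at least $2L+1$ gradients to them, so they drop out.

The function $r^\gamma K_\gamma(rt)$ is a series in $r^2$ plus $r^{2\gamma}$ times another such series. In dimensional regularization, the second part and all its derivatives vanish at $r=0$. For half-integer $\gamma$, the two parts are the even and odd parts in $r$. This proves rule 1.

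### E. The four-point integrals

The Fourier transform of $\Delta^{-l}\phi_a$ is $4\pi(-1)^lk^{-2l-2}e^{-i\mathbf k\cdot\mathbf x_a}$. In the convolution of two such transforms, we combine the denominators with the Feynman parameter $\tau$ and use
$$
\int\frac{d^3k}{(2\pi)^3}\frac{e^{-i\mathbf k\cdot\mathbf r}}{(k^2+M^2)^{j+2}}=\frac{P_j(Mr)e^{-Mr}}{2^{j+3}\pi\,(j+1)!\,M^{2j+1}}.
$$
For $l_a,l_b\in\{0,1\}$ and $j=l_a+l_b$, the transform of $(\Delta^{-l_a}\phi_a)(\Delta^{-l_b}\phi_b)$ is then
$$
2\pi(-1)^j\int_0^\pi d\theta\,\frac{P_j(k\mu)\,e^{-k\mu-i\mathbf k\cdot\mathbf x_\tau}}{(2\tau)^{l_a}(2-2\tau)^{l_b}\,k^{2j+1}}. \tag{29}
$$
We apply Parseval's formula to two such pairs. The operator $\Delta_{ab}^{-l}$ becomes $(-k^2)^{-l}$, and the angular average gives $\sin(k\rho)/(k\rho)$. The remaining integral over $k$ is Eq. (9), which yields Eq. (11).

Three possible sources of divergence remain to be examined.

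*Edges of the square.* Each $\Delta_a^{-1}$ in Eq. (3) comes with a gradient $\nabla_a$. For $j\ge1$, $P_j(z)e^{-z}$ has no linear term, and both $\nabla_a\mu^2$ and $\nabla_a\mathbf x_\tau$ are $O(\tau)$. The gradient therefore cancels the factor $1/\tau$, and likewise for the other labels. The kernel is analytic except at $\mu=\mu'=\rho=0$, which can occur only at a corner with a shared label.

*Small $k$.* The operators $\mathcal S$, $\mathcal A$, and $\mathcal T$ apply at least $2j+1$ gradients to Eq. (29). Each gradient acting on the even part in $k\mu$ supplies at least one power of $k$, and the odd part starts at $(k\mu)^{2j+1}$. The pair transforms are therefore bounded at $k=0$.

The only infrared divergence then comes from $\Delta_{ab}^{-2}$ in the square of the static part of $\dot h$, and it is linear. In $D$ dimensions, the transform of the source is proportional, up to gradients and traces, to
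$$
n_{ab}^in_{ab}^j\,(k\mu)^{D/2}K_{D/2}(k\mu)\,e^{-i\mathbf k\cdot\mathbf x_\tau}.
$$
Its term of first order in $\mathbf k$ is odd, so no $dk/k$ term survives the angular average. There is no pole, the finite part (9) equals the dimensionally regularized value, and $\ell$ drops out.

*Corners.* Take $c=a$; the other cases are identical. In $D$ dimensions, the integrand of Eq. (29) acquires a factor $(k\sin\theta)^{D-3}$. Up to a constant, $P_j(z)e^{-z}$ becomes $z^{\gamma}K_{\gamma}(z)$ with $\gamma=j+2-D/2$. Put $(\theta,\theta')=\lambda(\cos\alpha,\sin\alpha)$ and $\mathbf k=\mathbf k'/\lambda$. The measure becomes $\lambda^{1-D}d\lambda\,d\alpha\,d^Dk'$.

The quantities $k\mu$, $k\mu'$, $k\sin\theta$, $k\sin\theta'$, $\tau$, and $\tau'$ are even in $\lambda$. Otherwise the differentiated integrand contains only the vector $\mathbf k$ and even powers of $k$. It is therefore invariant under $(\lambda,\mathbf k')\to(-\lambda,-\mathbf k')$.

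After integration over $\mathbf k'$, we are left with $\lambda^{1-D}$ times an even Laurent series in $\lambda$. No term $d\lambda/\lambda$ occurs at $D=3$. The continuation to $D=3$ is thus finite and equals the finite part in rule 2.

The only pole is therefore that of Eq. (27), which cancels. This completes the derivation of Eqs. (5)–(15) and shows that $H_{\rm 3PN}$ is finite for every $N$.

## III. Analytic validation

We compare Eqs. (14) and (21) with the two-body ADM Hamiltonian of Ref. [12], whose two parameters were fixed in Refs. [12, 13] to be $\omega_{\rm kinetic}=41/24$ and $\omega_{\rm static}=0$. No two-body 3PN coefficient was used in Sec. II.

Let $r=r_{ab}$, $y_a=\mathbf n_{ab}\cdot\mathbf v_a$, and $y_b=\mathbf n_{ab}\cdot\mathbf v_b$. For $N=2$, the terms of $\mathcal G$ cubic in the velocities are one-center Poisson integrals, and
$$
\mathcal G=\sum_a\sum_{b\ne a}\Big\{C\,\frac{m_a^2m_b^2}{r^2}y_a-\frac{m_a^2m_b}{48r}\big[63v_a^2y_a+15y_a^3+40v_a^2y_b-94y_a\mathbf v_a\!\cdot\!\mathbf v_b-26y_a^2y_b\big]\Big\}. \tag{30}
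$$
The constant $C$ is the convergent integral $-\langle\phi_bS^{(a)}\!:\!f^{\rm TT}\rangle$, taken with unit masses, $r=1$, and $\mathbf p_a=\mathbf n_{ab}$.

With $s=r_a+r_b+r$, Eq. (5) of Ref. [8] writes $f_{ij}^{\rm TT}$, up to a trace, as the sum of $2\nabla_a^{(i}\nabla_b^{j)}\ln s$, $-\frac14\partial_i\partial_j\ln s$, and one-center terms. In the first part, and in the second after one integration by parts, the denominators $s$ cancel and the integrands are Laurent polynomials in $r_a$ and $r_b$. The three parts give
$$
-C=\Big(\frac{3\pi^2}4-\frac{38}3\Big)+\Big(\frac{15}{16}-\frac{3\pi^2}{32}\Big)+\frac{193}{48},\qquad C=\frac{185}{24}-\frac{21\pi^2}{32}. \tag{31}
$$

Table I lists the five terms of Eq. (21), in order, and the contribution of $-\{\mathcal G,H_{\rm N}\}$. Apart from $C$ and $U^{\rm TT}=-m_a^2m_b^2/(2r^3)$, the entries require only one-center Poisson integrals.

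**Table I.** Contributions to two-body coefficients of $H^{\rm ADM}_{\rm 3PN}$. In the first three rows, both velocities lie along the line joining the bodies, and $v_a$, $v_b$ are signed components.

| Coefficient of | 1 | 2 | 3 | 4 | 5 | $\mathcal G$ | Sum |
|---|---|---|---|---|---|---|---|
| $m_a^2m_bv_a^4/r^2$ | $-\frac34$ | $\frac94$ | 0 | 0 | $\frac53$ | $-\frac{13}8$ | $\frac{37}{24}$ |
| $m_a^2m_bv_a^3v_b/r^2$ | 0 | 0 | $-\frac{99}{16}$ | $-\frac{63}8$ | $-\frac76$ | $\frac{79}{24}$ | $-\frac{191}{16}$ |
| $m_a^2m_bv_a^2v_b^2/r^2$ | $\frac{27}4$ | $\frac94$ | $\frac{27}{16}$ | $\frac{35}8$ | 0 | $-\frac53$ | $\frac{643}{48}$ |
| $m_a^3m_bv_a^2/r^3$ | $-\frac58$ | $\frac34$ | $-\frac{45}{16}$ | $-7$ | 0 | $\frac56$ | $-\frac{425}{48}$ |
| $m_a^3m_by_a^2/r^3$ | 0 | $-\frac94$ | $\frac{45}{32}$ | $\frac{147}{32}$ | 0 | $-\frac52$ | $\frac54$ |
| $m_a^3m_b^2/r^4$ | $\frac34$ | 1 | 0 | 0 | 0 | $C$ | $\frac{227}{24}-\frac{21\pi^2}{32}$ |

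All six sums agree with the published values, and every term of Eq. (21) enters at least one of them. The fourth and fifth rows reproduce $\omega_{\rm kinetic}=41/24$, and the last reproduces $\omega_{\rm static}=0$. The coefficients $77/8$ and $21/8$ of the terms $m_a^3m_b\mathbf v_a\cdot\mathbf v_b/r^3$ and $m_a^3m_by_ay_b/r^3$ in Eq. (6) also agree. So does the test-particle limit of Eq. (5).

The integral formulas can be checked separately. For $L=0$ and $L=1$, Eq. (10) agrees up to polynomials with the integrals of Ref. [14]. For $l=1$ and all other indices zero, Eq. (11) reproduces the kernel in Eqs. (17) and (18) of Ref. [8].

Finally, Eq. (11) must give the same value for $X_{aa;bb}$ and $X_{ab;ab}$. The first is immediately $\pi^2/(4r)$. For the second, the variables $\sigma=(\theta+\theta')/2$ and $\eta=|\theta-\theta'|/2$ give $\rho=r\sin\sigma\sin\eta$ and $\mu+\mu'=r\sin\sigma\cos\eta$. Hence
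$$
X_{ab;ab}=\frac2{\pi r}\int_0^{\pi/2}\ln^2\tan\frac\eta2\;d\eta=\frac{\pi^2}{4r}.
$$
In the same variables, rule 2 gives $\Delta_{ab}X_{ab;ab}\propto{\rm Pf}\int_0^\pi d\sigma/\sin^2\sigma=0$. This is correct, because integration by parts turns the original integral into $-\frac12\Delta_aX_{aa;bb}=0$.

## IV. Concluding remarks

We have extended the conservative $N$-body Hamiltonian from 2PN to 3PN order, with all regularization carried out and no spatial integral remaining. The static potential has the closed form (13) and involves no function beyond those already present at 2PN order. The ADM gauge is less simple in this respect, since $\mathcal G$ brings a four-point integral into its static part. Together with the radiation-reaction terms of Ref. [20], Eq. (1) determines the dynamics of $N$ nonspinning point particles through 3.5PN order.

Unlike the 2PN Hamiltonian of Ref. [8], our result is not entirely in closed form. The term $Q$ still requires a two-dimensional quadrature, and we have neither evaluated it in elementary functions nor shown this to be impossible. Our checks are analytic and do not include the $m_a^2m_b^2p^2$ coefficients or a comparison with the three-body terms of Refs. [14, 15], which use other gauges. A numerical implementation of $Q$ and a test of the $N$-body Poincaré algebra are natural next steps.
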